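\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\ep{\varepsilon}\def\te{{\tilde\varepsilon}}
\def\Om{\Omega}\def\om{\omega}\def\la{\ell_\alpha}
\def\beq{\begin{equation}}\def\eeq{\end{equation}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Minimal interface in rotating condensates]{Minimal interface and surface tension in rapidly rotating segregated two-component Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ground states of two immiscible condensates rotating at velocity $\Om$, when the width $\te$ of the interface and of the vortex cores is small. We prove that the interface minimizes the perimeter for all $|\log\te|\ll\Om\ll\te^{-2}$, even when its energy is negligible compared with that of the vortices. This answers a question of Aftalion and Sandier. We also show that rotation lowers the surface tension by $(\frac13+o(1))\sqrt\Om\,|\log(\Om\te^2)|^{3/2}$. The upper end of the range is optimal for complete segregation, and the two-domain structure persists at $\Om=\lambda/\te^2$ for small fixed $\lambda$.
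\end{abstract}
\maketitle

\section{Introduction}

Two immiscible Bose--Einstein condensates at rest occupy two domains separated by an interface of least length. Under rotation, simulations \cite{KT,MA} display first two domains filled with vortices, and then finely interleaved vortex sheets. This paper determines how far the first picture extends.

Let $D\subset\R^2$ be a smooth bounded domain, $A=\Om x^\perp$ and $\nabla_A=\nabla-iA$. For $u=(u_1,u_2)\in H^1(D,\C^2)$, the Gross--Pitaevskii energy is
\beq\label{energy}
E(u)=\int_De(u),\qquad e(u)=\frac12|\nabla_Au|^2+W(u),
\eeq
where
\[
W(u)=\frac{(1-|u|^2)^2}{4\ep^2}+\frac{|u_1|^2|u_2|^2}{2\te^2},\qquad \te=\frac{\ep}{\sqrt{\delta-1}},
\]
and $\delta>1$ is the ratio of the coupling constants. Given $\alpha\in(0,1)$, let
\begin{gather*}
E_\alpha=\min\Big\{E(u):\int_D|u_1|^2=\alpha|D|,\ \int_D|u_2|^2=(1-\alpha)|D|\Big\},\\
E_*=\min\Big\{E(u):\int_D|u|^2=|D|\Big\}.
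\end{gather*}
Thus $E_*$ is the ground state energy when only the total mass is prescribed. We also set
\begin{gather}
\la=\min\{\per_D(\om):\om\subset D,\ |\om|=\alpha|D|\},\label{iso}\\
m_\ep=\inf\Big\{\int_\R\tfrac12|U'|^2+W(U):U(-\infty)=(1,0),\ U(+\infty)=(0,1)\Big\},\label{oned}\\
L=\log\frac1{\te\sqrt\Om}.\notag
\end{gather}

The limit without rotation is studied in \cite{AR,GR,GM}. One has $E_\alpha\sim m_\ep\la$, and $m_\ep\sim1/(2\te)$ if $\delta\to1$. For one rotating component, the vortex energy is computed in \cite{Se,CY} by the methods of Ginzburg--Landau theory \cite{SS}.

The closest work to ours is that of Aftalion and Sandier \cite{AS}, who combine the two effects when $\delta\to1$. Their Theorem~1.1 has three cases. In case A, $\Om=O(|\log\te|)$, and in case B, $|\log\te|\ll\Om$ and $\Om L\ll1/\te$. There the interface energy dominates, and they prove that the interface minimizes \eqref{iso}. In case C, $1/\te\ll\Om L\ll\te^{-2}$, and they give only the leading order of the energy. The error in cases B and C is $o(\Om L)$, which in case C may swamp the interface energy. They leave open whether the interface remains minimal at high rotation, and they expect it to lengthen towards a sheet pattern.

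We show that it remains minimal. Our main result covers cases B and C, the range between them, and also fixed values of $\delta$.

\begin{theo}\label{main}
Let $\alpha\in(0,1)$ and $\delta_0>1$. Assume that $1<\delta\le\delta_0$, that $\te\to0$, and that
\beq\label{range}
|\log\te|\ll\Om\ll\te^{-2}.
\eeq
\begin{description}
\item[Energy] We have $E_*=|D|\Om L(1+o(1))$ and
\beq\label{expansion}
E_\alpha=E_*+\la\Big(m_\ep-\Big(\frac{2\sqrt2}3+o(1)\Big)\sqrt\Om\,L^{3/2}\Big).
\eeq
\item[Interface] For every minimizer $u$ of $E_\alpha$ there is $\om\subset D$ such that
\begin{gather*}
\int_D\big||u_1|^2-\chi_\om\big|+\big||u_2|^2-\chi_{\om^c}\big|\le C\te\sqrt{\Om L},\\
\per_D(\om)=\la+o\big(\te\sqrt\Om\,L^{3/2}\big).
\end{gather*}
Both errors tend to $0$. Along a subsequence, $(|u_1|,|u_2|)$ converges in $L^2$ to $(\chi_{\om_\alpha},\chi_{\om_\alpha^c})$, where $\om_\alpha$ minimizes \eqref{iso}.
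\end{description}
\end{theo}

The correction in \eqref{expansion} comes from a vortex-free layer of width $\sqrt{L/2\Om}$ on each side of the interface. Such layers are familiar along the wall of a rotating container of helium \cite{SF}. The constant agrees with the formal limit $\Om/|\log\te|\to\infty$ in case A of \cite{AS}.

\begin{rem}
In the arXiv version of \cite{AS}, the term $|D|\Om L$ is stated with a factor $1/2$. With the normalization \eqref{energy} there are $\Om/\pi$ vortices per unit area, each of energy $\pi L$, so the constant is $1$. No result of \cite{AS} is used below.
\end{rem}

The difficulty is that $E_*$ is not known with anything like the precision of \eqref{expansion}. We avoid computing it by a flipping argument in the spirit of Peierls. We exchange the two components on one side of the interface, replace a neighbourhood of the interface by a vortex lattice, and obtain a competitor for $E_*$. This works for arbitrary configurations.

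\begin{theo}\label{coer}
Under the assumptions of Theorem~\ref{main}, for every $u\in H^1(D,\C^2)$ with $\int_D|u|^2=|D|$ there is $\om\subset D$ such that
\begin{gather*}
E(u)\ge E_*+(1-o(1))\,m_\ep\per_D(\om),\\
\int_D\big||u_1|^2-\chi_\om\big|+\big||u_2|^2-\chi_{\om^c}\big|\le\frac{C\te}{\sqrt{\Om L}}\,(E(u)+\Om L).
\end{gather*}
The $o(1)$ is uniform in $u$.
\end{theo}

The proof borrows several tools. The line energy is bounded below with a geodesic distance, as in Sternberg's version \cite{St} of the Modica--Mortola argument. The set $\om$ is selected by the $L^1$ total variation problem of Chan and Esedo\=glu \cite{CE}. The vortex energy is bounded below by the ball construction \cite{J,Sa} and the Jacobian estimate \cite{JS}, in the form given in \cite{SS}. Configurations are glued by a variant of the averaged projection of Hardt, Kinderlehrer and Lin \cite{HKL}.

We turn to velocities of order $\te^{-2}$, for which \cite{AS} proposes a striped test configuration. For small $\lambda$, ground states still consist of two macroscopic domains.

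\begin{theo}\label{crit}
Let $\alpha\in(0,1)$ and $1<\delta\le\delta_0$. For every $\eta>0$ there is $\lambda_0>0$ such that, if $0<\lambda\le\lambda_0$, $\Om=\lambda/\te^2$ and $\te$ is small enough depending on $\lambda$, then
\[
\Big|E_\alpha-E_*-\la\Big(m_\ep-\frac{\sqrt\lambda\,|\log\lambda|^{3/2}}{3\te}\Big)\Big|\le\eta\,\frac{\sqrt\lambda\,|\log\lambda|^{3/2}}{\te}.
\]
Moreover, for every minimizer of $E_\alpha$, the pair $(|u_1|,|u_2|)$ is within $\eta$ in $L^2$ of $(\chi_{\om_\alpha},\chi_{\om_\alpha^c})$ for some minimizer $\om_\alpha$ of \eqref{iso}.
\end{theo}

Theorem~1.4 of \cite{AS} states that in this regime both components are present in most discs whose radius is a large multiple of $\te$. There is no conflict, since the cores of the vortices of one component are filled by the other. The following variant of that result shows that the upper bound in \eqref{range} is necessary for convergence to a partition.

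\begin{theo}\label{sharp}
Let $\alpha\in(0,1)$, $1<\delta\le\delta_0$ and $\lambda>0$. If $\te\to0$ and $\Om\ge\lambda/\te^2$, then minimizers of $E_\alpha$ satisfy
\[
\liminf\int_D\big|1-|u|^2\big|+|u_1||u_2|>0.
\]
\end{theo}

We do not determine $E_*$ beyond leading order, nor the pattern of minimizers for large $\lambda$.

Section~2 contains the one-dimensional estimates, the vortex lattice and the gluing lemma. Section~3 deduces Theorems~\ref{main} and~\ref{coer} from two propositions, which are proved in Section~4. Section~5 deals with $\Om\gtrsim\te^{-2}$.

\section{A priori estimates}

\subsection{Notation}
In Sections 2--4 we assume \eqref{range}. We write $m=m_\ep$ and
\[
d=\sqrt{\frac L{2\Om}},\quad T=\Om Ld=\frac{L^2}{2d},\quad r_1=\frac dL,\quad r_2=\frac d{L^{3/2}},\quad r_3=\frac d{L^2}.
\]
Then $L\to\infty$, $d\to0$, and $L^k\te/d\to0$ for every $k$. Note that $r_1^{-2}=2\Om L$ and $1/r_2=o(T)$. The correction in \eqref{expansion} is $\frac43T$.

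A small parameter $b\in(0,1/4)$ is fixed, and is sent to $0$ last. Constants $c,C$ depend only on $D,\alpha,\delta_0$. Constants $C_b$ and terms $o(1)$ may also depend on $b$, but never on the configurations. Note that $\ep\le C\te$. Integrals are over $D$ unless otherwise specified. We set
\[
v^\sharp=(v_2,v_1),\quad \Theta(v)=|v_2|^2+\big|1-|v|^2\big|,\quad M(v,v')=\sum_{k=1}^2\int\big||v_k|^2-|v_k'|^2\big|.
\]
A \emph{weight} is a function $\mu:\R^2\to(0,1]$ with $|\nabla\mu|\le\mu/d$. For $t\le d$, its integral over the $t$-neighbourhood of $\partial D$ is at most $C(t/d)\int_D\mu$.

We use the following classical facts (see \cite{Gr,Ma} for the first two).
\begin{itemize}
\item[(I1)] The interface of a minimizer of \eqref{iso} is a finite disjoint union of circles in $D$, and of circular arcs or segments meeting $\partial D$ orthogonally.
\item[(I2)] $\ell_\beta\ge\la-C|\beta-\alpha|$ for all $\beta\in[0,1]$.
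\item[(I3)] A simple curve in $D$ of length $l\le c$, closed or with endpoints on $\partial D$, is the relative boundary of a subset of $D$ of area at most $Cl^2$.
\item[(I4)] The $t$-neighbourhood of a curve of length $l$ has area at most $2tl+\pi t^2$.
\end{itemize}

\subsection{The 1D system}

\begin{lemm}\label{prof}
We have $c/\te\le m\le1/(2\te)$, and the following hold.

\emph{(i)} There are $m'\in[m-C/r_1,m]$ and a Lipschitz function $\Phi$ of $(|u_1|,|u_2|)$, with values in $[0,1]$, such that for every $u\in H^1$,
\begin{gather}
m'|\nabla\Phi(u)|+r_1^{-1}\sqrt{W(u)}\le e(u)+2\Om L,\label{cal1}\\
\begin{gathered}
\Phi(1-\Phi)\le C\te^2W,\\
|u_1|^2\le C(\Phi+\te^2W),\qquad|u_2|^2\le C(1-\Phi+\te^2W).
\end{gathered}\label{cal2}
\end{gather}

\emph{(ii)} There is $U:\R\to\R_+^2$, equal to $(1,0)$ for $t\le-r_2$ and to $(0,1)$ for $t\ge r_2$, such that $e_U=\frac12|U'|^2+W(U)$ satisfies
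\[
\int_\R e_U\le m+\frac C{r_2},\quad\int_\R|t|e_U\le C,\quad\int_\R|U_1^2-\chi_{t<0}|+|U_2^2-\chi_{t>0}|\le C\te.
\]
\end{lemm}

\begin{proof}
Let $\mathsf d$ be the geodesic distance on $\R_+^2$ for the conformal factor $\sqrt{2W}$, and let $a^1=(1,0)$, $a^2=(0,1)$. By reparametrization, $m=\mathsf d(a^1,a^2)$. Following the unit circle gives $m\le1/(2\te)$. The bound $W(a)\ge c\te^{-2}\min_k|a-a^k|^2$ gives $m\ge c/\te$.

If $\te^2W(a)\le c_0$ with $c_0$ small, then $a$ is close to a well $a^k$. Near $a^1$, in polar coordinates, $W$ is comparable to $(1-r)^2/\ep^2+\theta^2/\te^2$, and symmetrically near $a^2$. So the path from $a$ to $a^k$ which is affine in polar coordinates, run in time $\te$, has energy at most $C\te W(a)$.

Hence $\Phi_0=\min(1,\mathsf d(\cdot,a^2)/m)$ satisfies $\Phi_0\le C\te^2W$ near $a^2$ and $1-\Phi_0\le C\te^2W$ near $a^1$. This gives \eqref{cal2} for $\Phi_0$, the case $\te^2W>c_0$ being immediate. Fix $C_1$ with $\Phi_0(1-\Phi_0)\le C_1^2\te^2W$, and let
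\[
\Psi(t)=\int_0^t\Big(1-\frac{C_1\te}{r_1\sqrt{\tau(1-\tau)}}\Big)_+\mathrm d\tau,\qquad\Phi=\frac{\Psi(\Phi_0)}{\Psi(1)},\qquad m'=m\Psi(1).
\]
Then $\Psi(1)\ge1-C\te/r_1$, $\Phi\le2\Phi_0$ and $1-\Phi\le2(1-\Phi_0)$. So \eqref{cal2} holds for $\Phi$. Moreover
\[
m'|\nabla\Phi(u)|\le\sqrt2\,(\sqrt W-r_1^{-1})_+|\nabla_Au|,\qquad(\sqrt W-r_1^{-1})_+^2\le W-r_1^{-1}\sqrt W+r_1^{-2},
\]
and \eqref{cal1} follows.

For (ii), start from a nonnegative minimizer $U$ of \eqref{oned}, which exists by \cite{ABCP}. Let $y=\Phi_0(U)$. The inequalities $-my'\le\sqrt{2W}|U'|\le e_U$ must be equalities, since both ends have integral $m$. Thus $-my'=e_U=2W(U)$, and $-y'\ge cy(1-y)/\te$.

Translate so that $y(0)=1/2$. The energy outside $[-t,t]$ is then $m(y(t)+1-y(-t))\le2me^{-ct/\te}$. This gives $\int|t|e_U\le C$ and $\int\sqrt{W(U)}\le C$. The last estimate of (ii) follows from \eqref{cal2} and $|1-|U|^2|\le C\te\sqrt W$.

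Finally, there are points $t_\pm$ with $\pm t_\pm\in(r_2/2,r_2/2+\te)$ at which $W(U)\le C\te^{-2}e^{-cr_2/\te}$. Joining $U(t_\pm)$ to the wells as above costs at most $C/r_2$ and preserves the other two bounds.
\end{proof}

\subsection{The vortex lattice}
Let $\Lambda=\sqrt{\pi/\Om}\,\Z^2$ and $\varrho=\dist(\cdot,\Lambda)$. Let $H$ be the periodic solution of $\Delta H=2\pi\sum_{p\in\Lambda}\delta_p-2\Om$, so that $|\nabla H|=1/\varrho+O(\sqrt\Om)$. Define $\varphi$ modulo $2\pi$ by $\nabla\varphi=A+\nabla^\perp H$. For $0<t\le\Om^{-1/2}/2$ put
\[
w^t=\big(\sin\theta\,e^{i\varphi},\ \cos\theta\,e^{iA(p)\cdot x}\big),\qquad\theta=\tfrac\pi2\min(1,\varrho/t),
\]
where $p$ is the point of $\Lambda$ nearest to $x$. Then $|w^t|=1$ and $|\nabla_Aw^t|\le C/\max(t,\varrho)$.

In what follows a map $v$ often comes with a \emph{companion} $\tilde v$, and we write
\[
Q(v)=|\nabla_A\tilde v|^2+r_3^{-2}|v-\tilde v|^2.
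\]
We take $w=w^\te$, with companion $w^{r_3}$. Over each cell of $\Lambda$, the integrals of $e(w)$, $Q(w)$ and $|w_2|^2$ are respectively $\pi L+O(1)$, $O(\log L)$ and $O(\te^2)$. Cells have diameter $o(d)$, so for every weight $\mu$,
\beq\label{lat}
\begin{gathered}
\int\mu e(w)\le(1+o(1))\Om L\int\mu,\\
\int\mu Q(w)=o(\Om L)\int\mu,\qquad\int\mu|w_2|^2\le C\Om\te^2\int\mu.
\end{gathered}
\eeq
In particular $E_*\le(1+o(1))|D|\Om L$.

\begin{lemm}\label{mass}
If $t>0$ and $\int|tu|^2=|D|$, then $E(tu)\le\max(1,t^4)E(u)$. Moreover, for every $u\in H^1(D,\C^2)$,
\[
E_*\le E(u)+\frac1{\te d}\Big|\int|u|^2-|D|\Big|.
\]
\end{lemm}

\begin{proof}
The mean of $|u|^2$ is $t^{-2}$, so $\int(1-t^2|u|^2)^2\le t^4\int(1-|u|^2)^2$. This gives the first claim. For the second, we may assume that the right-hand side is at most $E_*\le C\Om L=o(1/(\te d))$. The mass defect $\kappa$ is then $o(1)$, and the first claim gives $E_*\le E(u)+C\kappa\Om L$.
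\end{proof}

\subsection{Gluing two configurations}
Set
\[
h=\frac d{bL},\qquad K(v)=\frac db\,Q(v)+bT+\frac dL\,e(v)+\frac L\te|v_2|^2.
\]

\begin{lemm}\label{glue}
Let $O\subset D$ be open and $s$ a function with $|\nabla s|\le1$. Let $v,v'$ and their companions belong to $H^1(O,\C^2)$. For each $t$ there is $G^t\in H^1(O,\C^2)$, equal to $v$ on $\{s\ge t+2h\}$ and to $v'$ on $\{s\le t-2h\}$, such that
\begin{gather*}
\big|1-|G^t|^2\big|\le\big|1-|v|^2\big|+\big|1-|v'|^2\big|,\\
\int_{O\cap\{|s-t|<2h\}}e(G^t)+\te^{-2}|G^t_2|^2\le\Xi(t).
\end{gather*}
Here $\Xi$ satisfies, for every $p\ge0$ and with $p^*(s)=\sup_{|t-s|\le2h}p(t)$,
\[
\int_\R\Xi\,p\le C\int_Op^*(s)\big(K(v)+K(v')\big).
\]
\end{lemm}

\begin{proof}
Let $\hat w=w^{\Om^{-1/2}/2}$, and let $\xi,\xi'$ be independent uniform points of the unit sphere of $\C^2$. Put $X=\xi_1\hat w_1+\xi_2\hat w_2$ and $Y=\xi'_1\hat w_1+\xi'_2\hat w_2$. At each point, $X$ and $Y$ are independent and uniform in the unit disc, and $|\nabla_AX|+|\nabla_AY|\le C\sqrt\Om$.

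We work on the side $y=s-t\ge0$. Let $y_2=2h-\te$ and $y_1=y_2-r_3$. Let $f$ equal $0$ at $y=0$, $\tilde v_1$ at $y=y_1$ and $v_1$ for $y\ge y_2$, with coefficients affine in $y$ in between. Let $\eta$ equal $1$ for $y\le y_2$ and $0$ for $y\ge2h$, and be affine in between. Denote by $\chi$ the characteristic function of $\{y_2<y<2h\}$. Define
\begin{gather*}
\theta=(1-2|f|)_+,\qquad\rho=(1-\eta)|v|+\eta,\\
F=\big(f+\eta\theta X,\ (1-\eta)v_2+\eta e^{-L}Y\big),\qquad G=\rho F/|F|.
\end{gather*}
Then $G=v$ for $y\ge2h$, and $|G|=\rho$ lies between $1$ and $|v|$. At $y=0$, the map $F$ does not depend on $v$. It therefore matches the same construction made with $v'$ for $y\le0$.

We claim that the expectation of $\rho^2/|F|^2$ is at most $CL$. Since $|F|\ge(1-\eta)|v|-2\eta$, this is clear if $(1-\eta)|v|\ge4\eta$. Otherwise $\rho\le5\eta$. If $|f|\ge2/5$, then $|F|\ge1/5$. If $|f|<2/5$, then $\theta\ge1/5$. The integral of a radially decreasing function over a disc is largest when the disc is centred at the origin, so in this case
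\[
\mathbb E|F|^{-2}\le\eta^{-2}\,\mathbb E\big(|X|^2/25+e^{-2L}|Y|^2\big)^{-1}\le CL\eta^{-2}.
\]
This proves the claim.

Now let $0<y<2h$. We have $e^{-2L}=\Om\te^2$, and $\chi\theta^2\le C\chi(|v_2|^2+\te^2W(v))$. Hence
\[
|\nabla\rho|^2+|\nabla_AF|^2\le CB,\qquad B=|\nabla_Af|^2+\Om+\chi\big(e(v)+\te^{-2}|v_2|^2\big).
\]
Also $|\nabla_AG|^2\le|\nabla\rho|^2+\rho^2|\nabla_AF|^2/|F|^2$ and
\[
W(G)+\te^{-2}|G_2|^2\le\chi W(v)+\te^{-2}(1+\rho^2)\rho^2|F_2|^2/|F|^2.
\]
The last term is at most $CB\rho^2/|F|^2$ if $\rho\le2$, and at most $C\chi W(v)$ if $\rho>2$. So the expectation of $e(G)+\te^{-2}|G_2|^2$ is at most $CLB$.

Choose $\xi,\xi'$ for which the integral over $\{|y|<2h\}$ is at most its expectation and $F\ne0$ a.e.\ in that set. Approximating $G$ by $\rho F(|F|^2+\tau^2)^{-1/2}$ with $\tau\to0$ shows that $G\in H^1$.

It remains to bound $B$. We have
\[
|\nabla_Af|^2\le C\big(Q(v)+h^{-2}+(\te/h)^2e(v)\big)\quad\text{for }y<y_1,
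\]
and $|\nabla_Af|^2\le C(Q(v)+e(v))$ for $y>y_1$. For fixed $x$, the integral over $y\in(0,2h)$ of the resulting bound for $LB$ is at most
\[
CL\big(hQ(v)+h^{-1}+h\Om+r_3e(v)+|v_2|^2/\te\big)\le CK(v).
\]
Fubini's theorem concludes the proof.
\end{proof}

\section{Minimizers in the presence of rotation}

We call $\om\subset D$ \emph{regular} if $\Gamma=\overline{\partial\om\cap D}$ is a finite disjoint union of smooth closed curves in $D$ and of smooth arcs with endpoints on $\partial D$. We write $P=\per_D(\om)$. The \emph{fold} of $u$ is the map $v$ equal to $u$ in $\om$ and to $u^\sharp$ in $D\setminus\om$. The next two propositions are proved in Section~4.

\begin{prop}\label{loc}
For every $u\in H^1(D,\C^2)$ there is a regular set $\om$ such that all components of $\Gamma$ have length at least $cr_2$, and
\beq\label{loceq}
\bar mP+\frac c\te\int\zeta\Big(\frac{|v_2|^2}{r_2}+\frac{|1-|v|^2|}{r_1}\Big)\le\int\zeta\,(e(u)+2\Om L)+1
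\eeq
for every $\zeta:\overline D\to[0,1]$ with $|\nabla\zeta|\le\zeta/(2r_2)$ and $\zeta=1$ on $\Gamma$. Here $\bar m=m-C/r_2$.
\end{prop}

Taking $\zeta=1$ gives
\beq\label{L1}
\begin{split}
\int\big||u_1|^2-\chi_\om\big|+\big||u_2|^2-\chi_{\om^c}\big|&\le2\int\Theta(v)\\
&\le C\te r_1\big(E(u)-\bar mP+3\Om L\big).
\end{split}
\eeq

\begin{prop}\label{remove}
Let $u,\om,v$ be as in Proposition~\ref{loc}. If $\Gamma\ne\varnothing$, let $\Sigma=\Gamma$. Otherwise let $\Sigma$ be any compact set meeting $\overline D$. Set
\begin{gather*}
s=\dist(\cdot,\Sigma),\qquad\mu=\min\big(1,e^{b^3(3d-s)/d}\big),\\
N=\{x\in D:\dist(x,\partial D)<2d\}.
\end{gather*}
Let $q=(1-(s-3r_1)_+/d)_+^2$ if $\Gamma\ne\varnothing$, and $q=0$ otherwise. Then there is $u'\in H^1(D,\C^2)$, equal to $w$ on $\{s\le2d\}$, such that
\begin{multline*}
E(u')+\frac{2M(u',v)}{\te d}\le E(u)-\Big(m-\frac C{r_2}\Big)P\\
+\Om L\Big((2+2b)\int q+(Cb^4+o(1))\int\mu+C\int_N\mu\Big).
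\end{multline*}
\end{prop}

We first estimate these three integrals. Suppose that $\Sigma$ consists of $n$ curves of total length $P_\Sigma$. For fixed $\eta>0$, let $P_\eta$ be the length of the part of $\Sigma$ within distance $2\eta$ of $\partial D$. Then
\beq\label{geom}
\begin{split}
\Om L\int q&\le\big(\tfrac23+o(1)\big)TP_\Sigma+CL^2n,\\
\Om L\int\mu&\le Cb^{-3}TP_\Sigma+C_bL^2n,\\
\Om L\int_N\mu&\le C_b(TP_\eta+L^2n)+o(T)P_\Sigma.
\end{split}
\eeq
The first two bounds follow from (I4). Indeed, it gives $\int F(s)\le2P_\Sigma\int_0^\infty F+2\pi n\int_0^\infty tF(t)\,\mathrm dt$ for nonincreasing $F\ge0$.

For the third, cut each curve into arcs of length $d$ and one shorter arc, and pick a point $p$ on each arc. Then $\mu\le C\sum_pe^{-b^3|x-p|/d}$. At most $P_\eta/d+n$ of the points lie within $\eta$ of $\partial D$, and each contributes at most $C_bd^2$ to $\int_N\mu$. Each of the others contributes $o(d^2)$.

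\subsection*{Proof of Theorem~\ref{coer}}
Let $\int|u|^2=|D|$, and let $n$ be the number of components of $\Gamma$. Lemma~\ref{mass} gives $E(u')+M(u',v)/(\te d)\ge E_*$. So Proposition~\ref{remove} and \eqref{geom} yield
\beq\label{low}
E(u)\ge E_*+\Big(m-\big(\tfrac43+Cb+o(1)\big)T\Big)P-C_b(TP_\eta+L^2n).
\eeq
This is trivial if $\Gamma=\varnothing$. Since $P_\eta\le P$, $n\le CP/r_2$ and $T+L^2/r_2=o(m)$, we obtain the first inequality of the theorem. The second follows from \eqref{L1}. \qed

\subsection*{Upper bound}
Let $u_*$ minimize $E_*$. By the preceding proof, its set $\om$ has $P=0$. Its fold $v_*$ is thus $u_*$ or $u_*^\sharp$, and \eqref{L1} gives $\int\Theta(v_*)\le C\te T/L$.

Let $\om_\alpha$ minimize \eqref{iso}. Prolong the arcs of (I1) slightly beyond $\partial D$. Let $\sigma$ be the signed distance to the resulting curves, negative on the side of $\om_\alpha$. For small $\tau$, let $\Sigma_\tau$ be the parallel curves at signed distance $\tau$, and let $\om^\tau\subset D$ be the corresponding deformation of $\om_\alpha$. The length of $\Sigma_\tau\cap D$ is $\la+O(|\tau|)$. By continuity there is $\tau=O(\te T/L)$ such that
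\beq\label{tau}
\int_{\om^\tau}|v_{*1}|^2+\int_{D\setminus\om^\tau}|v_{*2}|^2=\alpha|D|.
\eeq
We take $\Sigma=\Sigma_\tau$, so that $s=|\sigma-\tau|$ near $\Sigma$ in $D$.

\emph{Step 1: inserting the lattice.} Apply Proposition~\ref{remove} to $u_*$. In \eqref{geom} we have $n\le C$ and $P_\eta\le C\eta$, with $\eta$ arbitrary. We obtain $u'$, equal to $w$ on $\{s\le2d\}$, with
\[
E(u')+\frac{2M(u',v_*)}{\te d}\le E_*+(Cb+o(1))T.
\]
By Lemma~\ref{mass}, this forces $M(u',v_*)\le C\te dT\le C\te L^2$.

\emph{Step 2: the vortex-free layers.} Near a component of $\Sigma$, use as coordinates $\sigma$ and the arclength $y$ along that component. Choose functions $J^\pm(\sigma)$ such that the one-forms $A+J^\pm\,\mathrm dy$ are closed. We require $J^\pm(\tau\pm d)=O(1)$, and use this constant to make the periods multiples of $2\pi$ if the component is a circle. This defines phases $\varphi^\pm$ with
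\[
\tfrac12|\nabla\varphi^\pm-A|^2=2\Om^2(\sigma-\tau\mp d)^2+o(\Om L)\qquad\text{for }s\le2d.
\]
On $O=D\cap\{0<s<2d\}$, let $v'=(e^{i\varphi^\pm},0)$ where $\pm(\sigma-\tau)>0$. We take $v'$ as its own companion. Integrating, and counting cells for $w$, we find
\[
\int_{\{s<d\}}e(v')=\tfrac23T\la+o(T),\qquad\int_{\{s<d\}}e(w)=2T\la+o(T).
\]

The set $O'=D\cap\{d<s<(1+3b)d\}$ has area at most $Cbd$. On it, $Q(v')=2e(v')\le(Cb^2+o(1))\Om L$. Counting cells again,
\[
\frac1{bd}\int_{O'}\big(K(w)+K(v')\big)\le(Cb+o(1))T.
\]
Apply Lemma~\ref{glue} to $w$ and $v'$, with $p$ the uniform probability density on $((1+b)d,(1+2b)d)$. For some $t$ in this interval, $\Xi(t)\le(Cb+o(1))T$. Let $u''$ equal $G^t$ in $O$ and $u'$ where $s\ge2d$. Then $|u''|=1$ in $O$, so $M(u'',u')\le C\te^2T$. Hence
\[
\int_{D\setminus\Sigma}e(u'')\le E_*-\tfrac43T\la+(Cb+o(1))T,\qquad M(u'',v_*)\le C\te L^2.
\]

\emph{Step 3: the interface and the constraints.} For $|\tau'|\le r_2$, define
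\[
z=\big(U_1(\sigma-\tau-\tau')e^{i\varphi^-},\ U_2(\sigma-\tau-\tau')e^{i\varphi^+}\big)\qquad\text{on }\{s\le2r_2\}.
\]
Elsewhere let $z=u''$ in $\om^\tau$ and $z=(u'')^\sharp$ in $D\setminus\om^\tau$. Then $z\in H^1(D,\C^2)$. By \eqref{tau} and Lemma~\ref{prof},
\[
\int|z_1|^2=\alpha|D|+(\la+o(1))\tau'+O(\te L^2),\qquad\int|z|^2=|D|+O(\te L^2).
\]
Both integrals are continuous in $\tau'$, and $\te L^2\ll r_2$. So their ratio equals $\alpha$ for some $\tau'=O(\te L^2)$.

By Lemma~\ref{prof} and the coarea formula, the energy of $z$ in $\{s\le2r_2\}$ is at most
\[
m\la+C\big(r_2^{-1}+m|\tau|+m|\tau'|+\Om Lr_2\big)=m\la+o(T).
\]
Finally, multiply $z$ by the constant which restores the total mass. By Lemma~\ref{mass} this costs at most $C\te L^2(m+\Om L)=o(T)$. Since $b$ is arbitrary,
\beq\label{up}
E_\alpha\le E_*+\la\big(m-\tfrac43T\big)+o(T).
\eeq

\subsection*{Lower bound and convergence}
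Let $u$ minimize $E_\alpha$, and let $\om,v$ be given by Proposition~\ref{loc}. Theorem~\ref{coer} and \eqref{up} give $P\le\la+o(1)$.

Let $V=\int\Theta(v)$. By \eqref{L1}, $||\om|-\alpha|D||\le2V$, so (I2) gives $P\ge\la-CV$. Inserting this and \eqref{up} into \eqref{L1}, we find $V\le C\te r_1(\Om L+mV)$. As $\te r_1m\to0$,
\[
V\le C\te T/L\le C\te\sqrt{\Om L},\qquad mV=o(T).
\]
This is the $L^1$ estimate of Theorem~\ref{main}.

By compactness in $BV$, a subsequence of the $\chi_\om$ converges in $L^1$ to $\chi_{\om_\alpha}$, where $\om_\alpha$ minimizes \eqref{iso}. The $L^2$ convergence of the moduli follows. Since $P\to\la$, lower semicontinuity of the perimeter in the open set $\{\dist(\cdot,\partial D)>2\eta\}$ yields
\beq\label{Peta}
\lim_{\eta\to0}\limsup_{\te\to0}P_\eta=0.
\eeq

It remains to control $n$ in \eqref{low}. Let $P_0$ be the total length of the components of $\Gamma$ shorter than a small constant $\eta_0$. Taking symmetric differences with the sets given by (I3) removes these components, and changes $|\om|$ by at most $C\eta_0P_0$. By (I2),
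\[
P-P_0\ge\la-CV-C\eta_0P_0.
\]
Fix $\eta_0$ with $C\eta_0\le1/2$, and set $X=P-\la+CV$. Then $0\le P_0\le2X$, so $n\le C+CX/r_2$. Consequently $C_bL^2n\le o(T)+o(m)X$, and \eqref{low} becomes
\[
E_\alpha\ge E_*+\la\big(m-\tfrac43T\big)+\tfrac12mX-\big(Cb+C_bP_\eta+o(1)\big)T.
\]
Let $\te\to0$, then $\eta\to0$ using \eqref{Peta}, and then $b\to0$. Together with \eqref{up}, this proves \eqref{expansion} and $mX=o(T)$. The latter gives $P=\la+o(\te T)$. The argument applies to any subsequence, so these estimates hold for the whole family. The lower bound for $E_*$ is \eqref{Estar} below. \qed

\section{Localisation and removal of the interface}

\subsection{Proof of Proposition~\ref{loc}}
Write $\Phi=\Phi(u)$. For $\theta\in BV(D,[0,1])$, let
\[
\mathcal F(\theta)=\int|\nabla\theta|+\frac1{r_2}\int\theta(1-\Phi)+(1-\theta)\Phi.
\]
By the coarea formula and smooth approximation, there is a regular set $\om$ with $\mathcal F(\chi_\om)\le\inf\mathcal F+\te$. If a component of $\Gamma$ has length $l<cr_2$, removing it by means of (I3) changes $\mathcal F$ by at most $-l+Cl^2/r_2<0$. We may therefore assume that there is no such component.

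Compare $\chi_\om$ with $\theta=\zeta\Phi+(1-\zeta)\chi_\om$. This function has no jump on $\Gamma$, and $|\nabla\theta|\le\zeta|\nabla\Phi|+\zeta|\Phi-\chi_\om|/(2r_2)$. Hence
\[
P+\frac1{2r_2}\int\zeta|\Phi-\chi_\om|\le\int\zeta|\nabla\Phi|+\frac2{r_2}\int\zeta\Phi(1-\Phi)+\te.
\]
Multiply by $m'$ and use \eqref{cal1}, \eqref{cal2}, together with
\[
|v_2|^2\le C(|\Phi-\chi_\om|+\te^2W),\qquad\big|1-|v|^2\big|\le C\te\sqrt W.
\]
We obtain \eqref{loceq} with $m'$ in place of $\bar m$, and with the right-hand side multiplied by $1+C\te/r_2$. Dividing by this factor finishes the proof. \qed

\subsection{Lower bound for the vortex energy}
We recall a special case of \cite[Theorems 4.1 and 6.1]{SS}. Let $f$ be a smooth complex function on the closed unit disc $B$, and let $A'$ be a smooth potential with $|\curl A'|\le1$. Put
\[
g=\tfrac12|\nabla_{A'}f|^2+\frac{(1-|f|^2)^2}{4\ep'^2},\qquad j=\operatorname{Im}(\bar f\,\nabla_{A'}f),\qquad G=\int_Bg.
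\]
Assume that $\ep'$ is small, $G\le\ep'^{-1/4}$ and $\ep'^{1/8}<r<1$. Then there are disjoint closed discs of total radius $r$, whose union meets $B$ in a set $V$, points $a_i\in B$ and integers $k_i$, such that $\nu=\sum|k_i|\le C(1+G)$ and
\beq\label{balls}
\begin{gathered}
\int_Vg\ge\pi\nu\Big(\log\frac r{\nu\ep'}-C\Big)-Cr^2,\\
\Big\|\curl(j+A')-2\pi\sum k_i\delta_{a_i}\Big\|_{(C_0^{0,1})^*}\le Cr(1+G).
\end{gathered}
\eeq

The point of the next lemma is the term in $Q$, which will pay for the gluing.

\begin{lemm}\label{vort}
Every $u\in H^1(D,\C^2)$ has a companion with the following property. Let $\mu$ be a weight, $S\subset D$ an open set, and $S^+=\{x\in D:\dist(x,S)<2r_1\}$. Let $\psi$ satisfy $0\le\psi\le\mu$ and $|\nabla\psi|\le4\mu/d$, and vanish outside $S$ and within distance $2r_1$ of $\partial D$. Set
\[
\mathcal I(\psi)=\int\Om L\psi-(1+2b)\frac{L^2|\nabla\psi|^2}{8\mu}.
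\]
Then
\[
\mathcal I(\psi)+cb\int_S\mu Q(u)\le(1+o(1))\int_{S^+}\mu e(u)+o(\Om L)\int\mu.
\]
\end{lemm}

\begin{proof}
\emph{Step 1: the companion.} Let
\[
\mathcal R(u)(x)=\Big(r_3^{-2}\int_{D\cap B(x,r_3)}|\nabla_Au|\Big)^2.
\]
Take a partition of unity $(\chi_k)$ on $\overline D$, with $|\nabla\chi_k|\le C/r_3$, subordinate to discs $B_k=B(x_k,r_3/4)$ with $x_k\in\overline D$ and bounded overlap. Let $u^k=c_ke^{iA(x_k)\cdot x}$, where $c_k$ is the mean of $e^{-iA(x_k)\cdot x}u$ on $B_k\cap D$. Let $\tilde u=\sum\chi_ku^k$. The Sobolev--Poincar\'e inequality for $W^{1,1}\subset L^2$ gives
\[
\int_{B_k\cap D}|\nabla_Au^k|^2+r_3^{-2}|u-u^k|^2\le C\int_{B_k\cap D}\mathcal R(u)+\Om^2r_3^2|u|^2.
\]
We have $\nabla_A\tilde u=\sum\chi_k\nabla_Au^k+(u^k-u)\nabla\chi_k$. Also $\Om^2r_3^2\le\Om$ and $|u|^2\le2+C\te^2e(u)$. So, with $S'$ the $r_3$-neighbourhood of $S$ in $D$,
\[
\int_S\mu Q(u)\le C\int_{S'}\mu\mathcal R(u)+o(1)\int_{S^+}\mu\,(e(u)+\Om L).
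\]

\emph{Step 2: reduction to one component.} Let $\te_0=\max(\ep,\te)\le C\te$ and
\[
g(f)=\tfrac12|\nabla_Af|^2+\frac{(1-|f|^2)^2}{4\te_0^2}.
\]
Put $f_\vartheta=u_1+e^{i\vartheta}u_2$. The mean over $\vartheta$ of $|\nabla_Af_\vartheta|^2$ is $|\nabla_Au|^2$. The mean of $(1-|f_\vartheta|^2)^2$ is $(1-|u|^2)^2+2|u_1|^2|u_2|^2$. So the mean of $g(f_\vartheta)$ is at most $e(u)$.

Moreover, $u_1$ and $u_2$ are Fourier coefficients of $f_\vartheta$. Hence $\mathcal R(u)$ is at most four times the mean of $\mathcal R(f_\vartheta)$. It thus suffices to prove that, for scalar $f$,
\beq\label{scalar}
\mathcal I(\psi)+cb\int_{S'}\mu\mathcal R(f)\le(1+o(1))\int_{S^+}\mu g(f)+o(\Om L)\int\mu.
\eeq
By density we may take $f$ smooth. With $j=\operatorname{Im}(\bar f\nabla_Af)$ and $g=g(f)$, we have
\beq\label{current}
|j|\le|\nabla_Af|+C\te g.
\eeq

\emph{Step 3: a local inequality.} Let $B_y=B(y,r_1)$. Let $\phi_y$ be the translate to $y$ of a cutoff function $0\le\phi\le1$, supported in $\overline{B(0,r_1)}$, equal to $1$ on $B(0,(1-1/L)r_1)$, with $|\nabla\phi|\le L/r_1$. Set $G=\int_{B_y\cap D}g$ and
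\begin{align*}
I_1&=\frac L2\int2\Om\psi\phi_y-\nabla^\perp(\psi\phi_y)\cdot j=\frac L2\int\psi\phi_y\curl(j+A),\\
I_2&=\int\phi_y\Big(\frac L2\nabla^\perp\psi\cdot j-(1+2b)\frac{L^2|\nabla\psi|^2}{8\mu}\Big),\\
I_3&=\int_{D\cap B(y,r_1/2)}\mu\mathcal R(f).
\end{align*}
We claim that
\beq\label{local}
I_1+I_2+cbI_3\le\mu(y)\big((1+o(1))G+o(1)\big).
\eeq
By homogeneity assume $\mu(y)=1$. Then $\mu=1+O(1/L)$ and $L|\nabla\psi|\le C/r_1$ on $B_y$. By Cauchy--Schwarz, $I_3\le CG$. If $B_y\not\subset D$, then $\psi=0$ on $B_y$ and \eqref{local} follows. If $G\ge L^5$, then \eqref{current} gives
\[
I_1+I_2\le C+CL^2\big(\sqrt G+\te G/r_1\big)=o(G),
\]
and \eqref{local} follows again.

Suppose now that $B_y\subset D$ and $G<L^5$. Rescale $B_y$ to the unit disc. The rescaled potential has curl $1/L$, and $\ep'=\te_0/r_1$ satisfies $|\log\ep'|=L+O(\log L)$. Apply \eqref{balls} with $r=L^{-8}$. Back in the original scale, $|V|\le\pi L^{-16}r_1^2$ and
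\[
I_1\le(1+o(1))\pi L\nu+CL^{-1}\le(1+o(1))\int_Vg+o(1).
\]
Also $\big(\int_V|\nabla_Af|\big)^2\le CL^{-11}r_1^2$. Outside $V$ we use
\[
\frac L2|\nabla\psi||\nabla_Af|\le\frac{\mu|\nabla_Af|^2}{2(1+2b)}+(1+2b)\frac{L^2|\nabla\psi|^2}{8\mu}.
\]
Together with \eqref{current}, this gives
\[
I_2\le(1-b)\int_{B_y\setminus V}g+o(G)+o(1).
\]
Finally, split $|\nabla_Af|$ into its parts on $V$ and off $V$. Young's convolution inequality gives
\[
I_3\le C\int_{B_y\setminus V}g+Cr_3^{-2}\Big(\int_V|\nabla_Af|\Big)^2\le C\int_{B_y\setminus V}g+o(1).
\]
Adding the three bounds proves \eqref{local}, for $c$ small.

Integrate \eqref{local} over the $r_1$-neighbourhood of $S$ in $\R^2$, and divide by $\int_{\R^2}\phi=(1+o(1))\pi r_1^2$. The terms in $j$ cancel, and $I_1+I_2$ yields $\mathcal I(\psi)$. Since $r_1^{-2}=2\Om L$, we obtain \eqref{scalar}.
\end{proof}

Let $\psi_\partial=\min\big(1,(\dist(\cdot,\R^2\setminus D)/d-1)_+\big)$. Taking $\mu=1$, $S=D$ and $\psi=\psi_\partial$ in Lemma~\ref{vort} gives
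\beq\label{Estar}
E_*\ge(1-o(1))|D|\Om L.
\eeq

\subsection{Proof of Proposition~\ref{remove}}
Let $S=D\cap\{s>3r_1\}$ if $\Gamma\ne\varnothing$, and $S=D$ otherwise. Set
\[
Y=\int_{S^+}\mu e(u),\qquad Z=\int\mu e(u)-\bar mP,\qquad J=Z+2\Om L\int\mu+1.
\]
Note that $\Om L\int\mu\ge cL^2$. Applying \eqref{loceq} with $\zeta=\mu$ gives
\beq\label{wrong}
\int\mu|v_2|^2\le C\te r_2J,\qquad\int\mu\Theta(v)\le C\te r_1J.
\eeq

We claim that
\beq\label{ZY}
Z\ge(1-o(1))Y-CP/r_2.
\eeq
If $\Gamma=\varnothing$, then $Z=Y$. Otherwise take $\zeta=e^{-s/(2r_2)}$. We have $\zeta\le\mu$ everywhere, and $\zeta=o(1)\mu$ on $S^+\subset\{s>r_1\}$. Since $\Gamma$ has at most $CP/r_2$ components, (I4) gives $\int\zeta\le Cr_2P$. So \eqref{loceq} yields $\int\zeta e(u)\ge\bar mP-CP/r_2$, and \eqref{ZY} follows.

Apply Lemma~\ref{glue} in $O=D\setminus\Sigma$ to $v$ and $w$. As companion of $v$ we take the fold of the companion given by Lemma~\ref{vort}. Then $e(v)=e(u)$ and $Q(v)=Q(u)$ in $O$. For $t>3d$, the map $G^t$ equals $w$ near $\Sigma$, so it belongs to $H^1(D,\C^2)$.

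We average over $t$ with the probability density $p(t)=(b^3/d)e^{b^3(3d-t)/d}\chi_{t>3d}$. It satisfies
\[
\int_s^\infty p=\mu,\qquad\int_{s-2h}^\infty p\le2\mu,\qquad p^*(s)\le\frac{2b^3}d\,\mu\,\chi_{s>2d}.
\]
By \eqref{lat}, \eqref{wrong} and $Lr_2/d\to0$,
\[
\int_\R\Xi\,p\le Cb^2\int_S\mu Q(u)+(Cb^4+o(1))\Om L\int\mu+o(1)(Y+J).
\]
Moreover,
\begin{align*}
E(G^t)&\le\int_{\{s>t\}}e(u)+\int_{\{s<t\}}e(w)+\Xi(t),\\
M(G^t,v)&\le C\int_{\{s<t+2h\}}\big(\Theta(v)+|w_2|^2\big)+C\te^2\Xi(t).
\end{align*}
Average these two bounds, using \eqref{lat} and \eqref{wrong} again. For some $t$, the map $u'=G^t$ satisfies
\begin{multline*}
E(u')+\frac{2M(u',v)}{\te d}\le E(u)-\bar mP-(1-o(1))Z+o(1)Y\\
+Cb^2\int_S\mu Q(u)+(1+Cb^4+o(1))\Om L\int\mu.
\end{multline*}

We now use \eqref{ZY}, and then Lemma~\ref{vort} with $\psi=\mu(1-q)\psi_\partial$. This function is admissible, and $|\mathcal I(\psi)|\le C\Om L\int\mu$. If $b$ is small, the term $cb\int_S\mu Q(u)$ absorbs $Cb^2\int_S\mu Q(u)$. Hence
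\begin{multline*}
E(u')+\frac{2M(u',v)}{\te d}\le E(u)-\Big(m-\frac C{r_2}\Big)P\\
+\Om L\int\mu-\mathcal I(\psi)+(Cb^4+o(1))\Om L\int\mu.
\end{multline*}
It remains to bound the integrand of $\Om L\int\mu-\mathcal I(\psi)$. Recall that $L^2/d^2=2\Om L$.
\begin{itemize}
\item In $N$, it is at most $C\Om L\mu$.
\item Outside $N$, where $q=0$, we have $\psi=\mu$. It is then at most $Cb^6\Om L\mu$.
\item Outside $N$, where $q>0$, we have $\mu=1$ and $|\nabla\psi|^2\le4q/d^2$. It is then at most $(2+2b)\Om Lq$.
\end{itemize}
This proves the proposition. \qed

\section{Proof of Theorems \ref{crit} and \ref{sharp}}

\subsection{Proof of Theorem~\ref{crit}}
For $\Om=\lambda/\te^2$ we have $L=\frac12|\log\lambda|$, so
\[
\frac{2\sqrt2}3\sqrt\Om\,L^{3/2}=\frac{\sqrt\lambda\,|\log\lambda|^{3/2}}{3\te}.
\]
If the statement failed for some $\eta$, there would be $\lambda_k\to0$ and, for each $k$, counterexamples with $\te$ arbitrarily small. Choose $\te_k\to0$ among them with $\lambda_k/\te_k^2\ge k|\log\te_k|$. This sequence satisfies \eqref{range} and contradicts Theorem~\ref{main}. \qed

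\subsection{Proof of Theorem~\ref{sharp}}
Take $w^t$ with $t=c\Om^{-1/2}$, where $c$ is so small that $\int|w^t_2|^2\le\min(\alpha,1-\alpha)|D|$. By continuity, a real rotation of $\C^2$, of angle between $0$ and $\pi/2$, makes it satisfy both constraints. It has modulus one, and its covariant gradient is at most $C\sqrt\Om$. Also $W\le\Om/(8\lambda)$. Hence $E_\alpha\le C_\lambda\Om$.

Suppose that the integral in the statement tends to $0$ along a subsequence. Then $f=u_1+u_2$ satisfies $\int|\nabla_Af|^2\le C_\lambda\Om$ and $\int|1-|f|^2|\to0$.

Fix $R$. The domain contains at least $c\Om/R^2$ disjoint discs of radius $R/\sqrt\Om$. On one of them, both integrals are at most three times their average over these discs. After a change of gauge and a dilation, we obtain functions $f_k$ on $B_R=B(0,R)$ with
\[
\int_{B_R}|\nabla f_k-ix^\perp f_k|^2\le C_\lambda R^2,\qquad|f_k|^2\to1\ \text{in }L^1.
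\]
A weak $H^1$ limit has modulus one, so it equals $e^{i\varphi}$ with $\varphi\in H^1(B_R)$. Since $\int_{B_R}\nabla\varphi\cdot x^\perp=0$,
\[
C_\lambda R^2\ge\int_{B_R}|\nabla\varphi-x^\perp|^2\ge\frac\pi2R^4.
\]
This is false for large $R$. \qed

\end{document}
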